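\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\op}[1]{\textup{\textsf{#1}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rev}[1]{\overline{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Atomic Embeddability via Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Fulek and T\'oth that atomic
embeddability, and with it clustered planarity and thickenability, can be decided in
polynomial time.

Both the original proof and its simplification by Bl\"asius, Fink, and Rutter rest on a
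description of all embeddings of a planar graph by means of its triconnected components.
We show that no such description is needed. One arbitrary spanning tree reveals how to
simplify the instance at a vertex of maximum degree, and once all degrees are at most three,
the fundamental cycles of a spanning forest turn the problem into a system of parity
equations. The resulting algorithm takes quadratic time. It uses no SPQR-trees, no PQ-trees,
and no planarity test, and its correctness is proved from first principles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Clustered planarity} (\textbf{c-planarity}) asks for a plane embedding of a graph
in which the vertices lie in prescribed regions of a system of disjoint simple closed curves,
and no edge meets a curve twice. It goes back to Lengauer~\cite{L89} and to Feng, Cohen, and
Eades~\cite{FCE95}, and its complexity remained unknown until 2019.

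\paragraph{Thickenability} asks whether a given 2-dimensional polyhedron embeds in some
orientable 3-manifold. Neuwirth~\cite{N68} translated it into a question about embeddings of
the vertex links, and Carmesin~\cite{C17} developed reductions that simplify these links.

\paragraph{Atomic embeddability}\cite{AFT19,FT22} contains both problems. Let $G$ and $H$ be
loopless multigraphs; the vertices of $H$ are called \textbf{atoms} and its edges
\textbf{pipes}. A \textbf{simplicial map} $\varphi:G\to H$ sends each vertex to an atom, and
each edge $ab$ either to the atom $\varphi(a)=\varphi(b)$ or to a pipe between $\varphi(a)$
and $\varphi(b)$. For every atom $\nu$, take an oriented sphere $\mathcal{S}(\nu)$ with one
hole for each pipe at $\nu$. Gluing the two boundary circles that belong to each pipe, by an
orientation reversing homeomorphism, produces a surface $\mathcal{H}$, the
\textbf{thickening} of $H$, with one distinguished circle per pipe. An embedding of $G$ in
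$\mathcal{H}$ is \textbf{atomic} if each vertex $a$ lies in the interior of
$\mathcal{S}(\varphi(a))$, each edge mapped to a pipe crosses the circle of that pipe exactly
once, and the edges meet the circles nowhere else.

\begin{problem}[\textsc{Atomic embeddability}]\label{prob:atomic}
Given a simplicial map $\varphi:G\to H$, does $G$ have an atomic embedding in $\mathcal{H}$?
\end{problem}

Let $n$ denote the total number of vertices and edges in $G$ and $H$. Fulek and
T\'oth~\cite{FT22} solved Problem~\ref{prob:atomic} in $O(n^8)$ time. Bl\"asius, Fink, and
Rutter~\cite{BFR23} recast it as \textsc{synchronized planarity} and obtained an $O(n^2)$-time
algorithm, whose analysis is the simplest earlier proof that we know of. It has three
operations, and chooses between them by inspecting the PQ-tree of all rotations that a vertex
can have in a planar embedding; this tree is derived from an SPQR-tree. The rigid parts of
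the PQ-trees give rise to a second kind of vertex and a second kind of constraint, which are
modeled by wheels and finally resolved by means of triconnected components and 2SAT. Using
dynamic SPQR-trees, Fink and Rutter~\cite{FR23} improved the running time to $O(n\Delta)$,
where $\Delta$ is the largest number of edges in a pipe.

\paragraph{Results.}
We prove that Problem~\ref{prob:atomic} can be solved in $O(n^2)$ time
(Theorem~\ref{thm:main}) without any of this machinery. The bound is not new; the contribution
is the proof. Two short arguments about spanning trees take the place of the structure theory
of planar embeddings.
\begin{itemize}
\item Let $u$ be a vertex of maximum degree $d\ge4$ that is not a cut vertex. Delete $u$ and
take \emph{any} spanning tree of what remains of its component. The tree leads either to a
nontrivial set of edges that are consecutive around $u$ in every embedding, or to a vertex
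joined to $u$ by $d$ independent strands (Lemma~\ref{lem:dichotomy}). This is all that the
algorithm needs to know about the possible rotations of $u$.
\item A rotation system is planar as soon as it is planar on every union of two fundamental
cycles (Lemma~\ref{lem:cycles}). For maximum degree three, this condition is a system of
parity equations.
\end{itemize}
There is only one kind of constraint, every subroutine is a graph traversal, and the
potential function is a plain sum of degrees. The proof of Theorem~\ref{thm:main} quotes no
result beyond basic facts about drawings in the sphere.

\paragraph{Relation to earlier work.}
The plan of lowering degrees by local operations is due to Carmesin~\cite{C17} and to Fulek
and T\'oth~\cite{FT22}, and our three operations are adapted from the literature.
\op{Stretch} is the operation of that name in~\cite{FT22}, which builds on~\cite{C17}.
\op{Separate} is a one-step description of \op{EncapsulateAndJoin} from~\cite{BFR23}, itself
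a combination of \op{Enclose} and \op{Contract} from~\cite{FT22}. \op{Bypass} is a special
case of \op{SimplifyMatching} from~\cite{BFR23}. Its condition on cycle lengths is the one
for the toroidal instances of~\cite{FT22}, and it occurs for permutations in~\cite{BR16}. Our
potential is a simplified form of the one in~\cite{BFR23}. Lemma~\ref{lem:bipartite} is a
version of a theorem of Belyi~\cite{B83} that is used in both~\cite{FT22} and~\cite{BFR23}.
Lemma~\ref{lem:cycles} is folklore; pairs of fundamental cycles also underlie the left-right
planarity criterion~\cite{FR85}. We prove each of these facts in the form in which we use it.
What we believe to be new is Lemma~\ref{lem:dichotomy}, and the observation that these two
uses of spanning trees suffice to drive the whole algorithm.

\paragraph{Organization.}
Section~\ref{sec:atomic} contains the algorithm and its analysis.
Section~\ref{sec:applications} recalls how c-planarity and thickenability follow.

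\section{Atomic Embeddings}
\label{sec:atomic}

We first restate the problem in terms of cyclic orders. From now on, graphs other than $G$
and $H$ may have loops as well as multiple edges. An edge consists of two
\textbf{half-edges}, and $\delta(v)$ is the set of half-edges at a vertex $v$. A
\textbf{rotation system} $R$ assigns to each vertex $v$ a cyclic order $R(v)$ of $\delta(v)$,
its \textbf{rotation}. It is \textbf{planar} if the graph has an embedding in the oriented
sphere in which these are the counterclockwise orders. We write $\rev{\sigma}$ for the reverse
of a cyclic order $\sigma$, and $\sigma|_A$ for its restriction to a subset $A$.

A \textbf{pipe} in a graph $\G$ is a pair of distinct vertices $u,v$, its \textbf{ends},
together with a bijection between $\delta(u)$ and $\delta(v)$. We use the bijection to identify
these two sets, and call their size the \textbf{degree} of the pipe. A rotation system
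\textbf{satisfies} the pipe if $R(u)=\rev{R(v)}$. The following is the problem
of~\cite{BFR23} without its second kind of constraint, as in~\cite{FR25}.

\begin{problem}[\textsc{Synchronized planarity}]\label{prob:sync}
Given a graph $\G$ and a set of pipes in $\G$, no two of which share an end, is there a planar
rotation system of $\G$ that satisfies all pipes?
\end{problem}

Such a rotation system is a \textbf{solution}. Two instances are \textbf{equivalent} if both
or neither have a solution.

\paragraph{Local graphs.}
Let $\varphi:G\to H$ be a simplicial map. For each pipe $\rho=\mu\nu$ of $H$, create two new
vertices $\rho_\mu$ and $\rho_\nu$. Replace every edge $ab$ mapped to $\rho$, where
$\varphi(a)=\mu$ and $\varphi(b)=\nu$, by the edges $a\rho_\mu$ and $b\rho_\nu$. Make
$\rho_\mu$ and $\rho_\nu$ the ends of a pipe whose bijection matches the two replacements of
each edge. The resulting graph $\G$ has size $O(n)$. It is the disjoint union of the
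\textbf{local graphs} of the atoms $\nu$, each induced by the vertices mapped to $\nu$ and the
vertices $\rho_\nu$.

\begin{lemma}\label{lem:local}
$G$ has an atomic embedding if and only if this instance of Problem~\ref{prob:sync} has a
solution.
\end{lemma}
\begin{proof}
Given an atomic embedding, cut $\mathcal{H}$ along the circles and shrink each boundary circle
to a point. This embeds each local graph in an oriented sphere. The vertices $\rho_\mu$ and
$\rho_\nu$ see the circle of $\rho$ from opposite sides, so their rotations are opposite.

Given a solution, embed each local graph accordingly in a sphere of its own, and remove a
small disc around each vertex $\rho_\nu$. What is left can be identified with
$\mathcal{S}(\nu)$, respecting the orientation and the labels of the holes. Since the pipes
are satisfied and the gluing reverses orientation, the edges arrive at each circle of
$\mathcal{H}$ in the same cyclic order from both sides. An isotopy in a collar of the circle
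makes corresponding ends meet.
\end{proof}

\subsection{High Level Overview}
\label{ssec:overview}

We arrange that every vertex of degree at least four is an end of a pipe, and that every pipe
has an end that is not a cut vertex. The second property is enforced by \op{Separate}. We then
repeatedly take a vertex $u$ of maximum degree that is not a cut vertex. Either we can
\op{Stretch} $u$ into two vertices of smaller degree, or the rotation of $u$ merely mirrors
that of another vertex $w$, and we \op{Bypass} both. After linearly many steps, no degree
exceeds three, and it remains to solve equations modulo~2.

\subsection{Preliminaries}
\label{ssec:prelim}

Two disjoint sets $A$ and $A'$ \textbf{alternate} in a cyclic order if it has a subsequence
$a,a',b,b'$ with $a,b\in A$ and $a',b'\in A'$. A partition is \textbf{noncrossing} if no two
of its classes alternate. We use the following basic facts about rotation systems.
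\begin{enumerate}[nosep,label=(P\arabic*)]
\item\label{P1} Planarity passes to subgraphs and to disjoint unions. It is preserved when an
edge is inserted between two different components, at any places in the rotations.
\item\label{P2} Contracting a non-loop edge $g$ merges the rotations $(g,x_1,\dots,x_a)$ and
$(g,y_1,\dots,y_b)$ of its ends into $(x_1,\dots,x_a,y_1,\dots,y_b)$. The new rotation system
is planar if and only if the old one is.
\item\label{P3} A rotation system of a one-vertex graph is planar if and only if no two loops
alternate.
\end{enumerate}

An \textbf{eight} is a union of two cycles with exactly one common vertex. A \textbf{theta}
is a union of three internally disjoint paths between two distinct vertices. By~\ref{P2}
and~\ref{P3}, a rotation system is planar on an eight if and only if the two cycles do not
alternate at their common vertex, and it is planar on a theta if and only if the three paths
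have opposite cyclic orders at their two ends.

Let $F$ be a spanning forest of $\G$, with one tree in each component. For an edge $e\notin F$,
let $C_e$ be the unique cycle in $F+e$.

\begin{lemma}\label{lem:cycles}
If a rotation system $R$ of $\G$ is not planar, then there are edges $e,f\notin F$ such that
$C_e\cup C_f$ is a theta or an eight on which $R$ is not planar.
\end{lemma}
\begin{proof}
Contract all edges of $F$. By \ref{P1}--\ref{P3}, two of the resulting loops $e,f$ alternate,
and hence $R$ is not planar on $F+e+f$. Every edge of this graph outside $C_e\cup C_f$ is a
bridge, so by~\ref{P1}, $R$ is not planar on $C_e\cup C_f$. In particular, the two cycles
meet. Their intersection is that of two paths in a forest, so it is a single vertex or a path.
\end{proof}

\paragraph{Blocks and branches.}
Two edges belong to the same \textbf{block} if they are equal or lie on a common cycle. The
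blocks partition $\delta(v)$ into the \textbf{branches} at $v$. Thus two distinct half-edges
at $v$ are in the same branch if and only if they form a loop or lead to the same component
of $\G-v$. We call $v$ a \textbf{cut vertex} if it has at least two branches.

\begin{corollary}\label{cor:blocks}
A rotation system is planar if and only if it is planar on every block and the partition into
branches is noncrossing at every vertex.
\end{corollary}
\begin{proof}
Two alternating branches yield a nonplanar eight. Conversely, a nonplanar theta or eight that
is not contained in a block is an eight whose cycles lie in different blocks, and the two
corresponding branches alternate at its central vertex.
\end{proof}

\paragraph{Two partitions.}
For partitions $\A$ and $\B$ of a finite set $E$, let $K(\A,\B)$ be the bipartite graph with
sides $\A$ and $\B$ and edge set $E$, in which each $x\in E$ joins the two classes that
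contain it.

\begin{lemma}\label{lem:bipartite}
A rotation system $R$ of $K=K(\A,\B)$ is planar if and only if $E$ has a cyclic order $\sigma$
in which both $\A$ and $\B$ are noncrossing, such that $R(A)=\sigma|_A$ for all $A\in\A$ and
$R(B)=\rev{\sigma}|_B$ for all $B\in\B$.
\end{lemma}
\begin{proof}
Given $\sigma$, place $E$ on the equator in this order. As the partitions are noncrossing, the
classes of $\A$ can be spanned by disjoint stars in the northern hemisphere, and those of $\B$
by disjoint stars in the southern one. This embeds $K$ with rotation system $R$.

Conversely, let $K$ be embedded according to $R$. We may assume that $K$ is connected, since
orders for the components can be concatenated. Whenever two consecutive edges at a vertex
$B\in\B$ lead to distinct vertices $A,A'\in\A$, draw an arc from $A$ to $A'$ that closely
follows these edges through the angle between them. The arcs cross neither each other nor $K$,
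and they connect all of $\A$. Choose a spanning tree of $\A$ among them. A thin neighborhood of
this tree is a disc that contains $\A$, misses $\B$, and whose boundary crosses each edge of $K$
exactly once. The boundary cuts $K$ into disjoint stars, those of $\A$ inside the disc and those
of $\B$ outside. Hence the counterclockwise order of the crossings is the desired $\sigma$.
\end{proof}

\begin{definition}
An instance of Problem~\ref{prob:sync} is \textbf{normal} if
\begin{enumerate}[nosep,label=\textup{(N\arabic*)}]
\item\label{N1} every vertex of degree at least four is an end of a pipe, and
\item\label{N2} every pipe has an end that is not a cut vertex.
\end{enumerate}
\end{definition}

\subsection{Elementary Operations}
\label{ssec:operations}

The first operation removes a pipe that violates~\ref{N2}.

\paragraph{\op{Separate}$(\rho)$.}
Let $\rho$ be a pipe with ends $u$ and $v$. Let $\A$ and $\B$ be the partitions of
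$E=\delta(u)=\delta(v)$ into the branches at $u$ and at $v$, respectively. Delete $\rho$.
Replace $u$ by vertices $u_A$, $A\in\A$, where $u_A$ takes the half-edges in $A$. Replace $v$
by vertices $v_B$, $B\in\B$, in the same way. Add a disjoint copy of $K(\A,\B)$. Finally, join
each $u_A$ to the vertex $A$ of this copy by a pipe, and each $v_B$ to the vertex $B$, using the
identity as the bijection.

\begin{lemma}\label{lem:separate}
\op{Separate}$(\rho)$ yields an equivalent instance. Every new vertex is an end of a new pipe,
every new pipe satisfies~\ref{N2}, and the old vertices other than $u$ and $v$ keep their
branches.
\end{lemma}
\begin{proof}
Let $\G'$ be the graph just before $K=K(\A,\B)$ is added. Replacing $u$ destroys no cycle,
because a cycle through $u$ uses only one branch. It creates none, because the vertices $u_A$
end up in distinct components. The same holds for $v$. So $\G'$ has the same blocks as $\G$,
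each $u_A$ and $v_B$ has a single branch, and the second sentence of the lemma follows.

By Corollary~\ref{cor:blocks}, a rotation system of $\G$ is planar if and only if it induces a
planar one on $\G'$, the partition $\A$ is noncrossing at $u$, and $\B$ is noncrossing at $v$.
Writing $\sigma$ for the rotation at $v$, we see that a solution of the old instance amounts to
\begin{enumerate}[(i),nosep]
\item a planar rotation system $R$ of $\G'$ that satisfies all old pipes except $\rho$, and
\item a cyclic order $\sigma$ of $E$ in which $\A$ and $\B$ are noncrossing, such that
$R(u_A)=\rev{\sigma}|_A$ and $R(v_B)=\sigma|_B$ for all $A\in\A$ and $B\in\B$.
\end{enumerate}
Every $R$ as in~(i) has a unique extension to $K$ that satisfies the new pipes. By
Lemma~\ref{lem:bipartite}, this extension is planar if and only if an order as in~(ii) exists.
\end{proof}

The second operation divides a pipe into two pipes of smaller degree. Call a set
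$X\subset\delta(u)$ \textbf{forced} if both $X$ and $\delta(u)\setminus X$ have at least two
elements, and $X$ is an interval of $R(u)$ for every planar rotation system $R$ of $\G$.

\paragraph{\op{Stretch}$(u,X)$.}
Let $u$ and $v$ be the ends of a pipe, let $X\subset\delta(u)=\delta(v)$ be forced at $u$, and
let $Y$ be its complement. Replace $u$ by two vertices $u_X$ and $u_Y$ that take the half-edges
in $X$ and in $Y$, respectively, and join them by a new edge. Do the same at $v$. Replace the
pipe by two pipes $u_Xv_X$ and $u_Yv_Y$, whose bijections extend the old one by matching the
new half-edges.

\begin{lemma}\label{lem:stretch}
If the instance is normal and $u$ is not a cut vertex, then \op{Stretch}$(u,X)$ yields an
equivalent normal instance.
\end{lemma}
\begin{proof}
In a solution of the old instance, the rotation at $u$ has the form
$(x_1,\dots,x_a,y_1,\dots,y_b)$ with $x_i\in X$ and $y_j\in Y$, and that at $v$ is its reverse.
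Denoting the new half-edges by $g$, give $u_X$ and $u_Y$ the rotations $(g,x_1,\dots,x_a)$ and
$(g,y_1,\dots,y_b)$, and give $v_X$ and $v_Y$ their reverses. By~\ref{P2}, this is a solution
of the new instance. Conversely, contracting the two new edges turns a solution of the new
instance into one of the old.

Property~\ref{N1} is clearly kept, and all vertices other than $u$ and $v$ keep their branches.
As $u$ has a single branch and degree at least four, all its half-edges lead to one component
of $\G-u$. This component stays connected when $v$ is replaced, and both $u_X$ and $u_Y$ are
adjacent to it. So neither of them is a cut vertex, and~\ref{N2} holds.
\end{proof}

The third operation applies to two vertices $u\ne w$ of degree $d\ge4$ whose component is the
union of $d$ \textbf{strands}. Here a strand is either an edge $uw$, or a component of
$\G-u-w$ that has exactly one edge to $u$ and exactly one edge to $w$, together with these two
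edges. We call such vertices \textbf{poles}, and identify both $\delta(u)$ and $\delta(w)$ with
the set of strands. Let $\G^\circ$ be obtained by deleting the poles and their half-edges, and
\textbf{closing} each strand that is not a single edge, that is, fusing its two loose
half-edges into one edge.

\begin{lemma}\label{lem:poles}
A rotation system $R$ of $\G$ is planar if and only if $R(w)=\rev{R(u)}$ and $R$ is planar on
$\G^\circ$. Every vertex of $\G^\circ$ has the same branches as in $\G$.
\end{lemma}
\begin{proof}
Choose a $u$--$w$ path in each strand, and suppose that $R$ is planar. Any three of the paths
form a theta, so $R(u)$ and $R(w)$ are opposite on every triple, and therefore opposite. Up to
subdivision, a closed strand is the union of that strand and the path in another one, so $R$ is
planar on it.

Conversely, draw $d$ thin lenses with tips $u$ and $w$, one per strand, in the order $R(u)$.
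Embed each closed strand in a sphere according to $R$, and remove a small disc around an
interior point of the fused edge. Map the remaining disc onto the lens of the strand, preserving
orientation and sending the two loose ends to the appropriate tips. Strands that are single
edges are drawn directly. This realizes $R$ on the component of $u$ and $w$.

For the last claim, note that from the point of view of a vertex inside a strand, the fused
edge replaces a connected subgraph with the same two attachments.
\end{proof}

\paragraph{\op{Bypass}$(u,w)$.}
Let $u$ and $w$ be poles, each of which is an end of a pipe. Replace $\G$ by $\G^\circ$, and
update the pipes as follows.
\begin{enumerate}[(a)]
\item If there are two distinct pipes $u'u$ and $ww'$, replace them by one pipe $u'w'$ with the
composed bijection $\delta(u')\to\delta(u)\to\delta(w)\to\delta(w')$. If both $u'$ and $w'$ are
cut vertices, apply \op{Separate} to the new pipe.
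\item Otherwise $u$ and $w$ are the ends of one pipe, whose bijection is a permutation $\pi$ of
the strands. If all cycles of $\pi$ have the same length, delete the pipe. If not, reject the
instance.
\end{enumerate}

\begin{lemma}\label{lem:bypass}
Applied to a normal instance, \op{Bypass}$(u,w)$ either correctly rejects it or yields an
equivalent normal instance.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:poles}, a planar rotation system of $\G$ consists of a planar rotation system
of $\G^\circ$ and an arbitrary cyclic order $\sigma=R(u)=\rev{R(w)}$ of the strands.

In case~(a), the two old pipes require $R(u')=\rev{\sigma}$ and $R(w')=\sigma$. Such an order
$\sigma$ exists if and only if the new pipe is satisfied.

In case~(b), the pipe requires $\pi(\sigma)=\sigma$. A permutation that preserves a cyclic order
is a cyclic shift of it, so its cycles have equal lengths. Conversely, if $\pi$ has $k$ cycles
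of length $\ell$, with representatives $s_1,\dots,s_k$, then it preserves the cyclic order
\[
(s_1,\dots,s_k,\ \pi s_1,\dots,\pi s_k,\ \dots,\ \pi^{\ell-1}s_1,\dots,\pi^{\ell-1}s_k).
\]

The remaining vertices keep their degrees and branches. So normality can fail only at the new
pipe of case~(a), and then \op{Separate} restores it and preserves equivalence, by
Lemma~\ref{lem:separate}.
\end{proof}

\subsection{The Subcubic Case}
\label{ssec:subcubic}

\begin{lemma}\label{lem:subcubic}
An instance of Problem~\ref{prob:sync} with $m$ vertices and edges and maximum degree at most
three can be decided in $O(m^2)$ time.
\end{lemma}
\begin{proof}
A vertex $z$ of degree three has two rotations, which we encode by a variable
$x_z\in\mathbb{Z}_2$. All other vertices have only one. A pipe of degree three is an equation
of the form $x_y+x_z=c$, and pipes of smaller degree are always satisfied.

Fix a spanning forest $F$. Since $\G$ contains no eight, Lemma~\ref{lem:cycles} says that a
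rotation system is planar if and only if it is planar on all thetas of the form $C_e\cup C_f$.
For each $e\notin F$, orient $C_e$, and compute in one traversal, for each vertex $a$ in the
component of $e$, the vertex $p(a)$ of $C_e$ that is nearest to $a$ in $F$. For another edge
$f=ab\notin F$ of this component, $C_e\cup C_f$ is a theta if and only if $p(a)\ne p(b)$. In
that case, it is planar if and only if the half-edges that leave $C_e$ at $p(a)$ and at $p(b)$
point to the same side of $C_e$. This is again an equation $x_{p(a)}+x_{p(b)}=c$, and it is
found in constant time.

We obtain $O(m^2)$ equations in two variables each. They are solved by fixing one variable in
each connected component of the system and propagating its value.
\end{proof}

\subsection{Main Algorithm}
\label{ssec:main}

The next lemma shows that one of \op{Stretch} and \op{Bypass} is always available. It does not
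assume that $\G$ is planar.

\begin{lemma}\label{lem:dichotomy}
Let $u$ be a vertex of maximum degree $d\ge4$ in $\G$ that is not a cut vertex. In linear time,
we can find a forced set $X\subset\delta(u)$, or a vertex $w$ such that $u$ and $w$ are poles.
\end{lemma}
\begin{proof}
All half-edges at $u$ lead to one component $D$ of $\G-u$. The \emph{weight} of a set
$S\subseteq V(D)$ is the number of edges between $u$ and $S$. Call $S$ \emph{good} if $S$ and
$V(D)\setminus S$ both induce connected subgraphs and both have weight at least two. The
half-edges from $u$ to a good set $S$ form a forced set. Indeed, if two of them alternated with
two of the others, then a path in $S$ and a path in $V(D)\setminus S$ would complete a nonplanar
eight.

Take any rooted spanning tree $T$ of $D$, and a deepest vertex $w$ whose subtree has weight at
least two. If the rest of $T$ also has weight at least two, then this subtree is good. So assume
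it does not. Then every component of $T-w$ has weight at most one. We call these components
\emph{pieces}. Each component of $D-w$ is a union of pieces.

Suppose that some component of $D-w$ has weight at least two. Start from one of its pieces, and
add adjacent pieces one at a time until the weight is exactly two. The resulting set is
connected. Its complement in $D$ has weight $d-2\ge2$, and it is connected because it consists
of $w$ and pieces adjacent to $w$. So we have found a good set.

Otherwise, each of the $c$ components of $D-w$ has at most one edge to $u$ and at least one edge
to $w$. If $k$ is the number of edges $uw$, then
\[
d\ \le\ k+c\ \le\ \deg(w)\ \le\ d .
\]
Equality holds throughout. Hence each of these components has exactly one edge to $u$ and
exactly one to $w$, and $w$ has no loop; that is, $u$ and $w$ are poles. Each step of this proof
takes one traversal of $D$.
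\end{proof}

\paragraph{Algorithm.} The input is an instance of Problem~\ref{prob:sync}.
\begin{enumerate}[label=(\Roman*)]
\item\label{it:pre} Discard all isolated vertices and their pipes. For each vertex $z$ of degree
at least four that is in no pipe, add a new star with $\deg(z)$ leaves, and join its center to
$z$ by a pipe with an arbitrary bijection. Then apply \op{Separate} to every pipe whose ends are
both cut vertices.
\item\label{it:loop} While the maximum degree is at least four, choose a vertex $u$ of maximum
degree that is not a cut vertex, and apply Lemma~\ref{lem:dichotomy}. Depending on the outcome,
perform \op{Stretch}$(u,X)$ or \op{Bypass}$(u,w)$. Stop if the instance is rejected.
\item\label{it:post} Decide the remaining instance by Lemma~\ref{lem:subcubic}.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Every step of the algorithm can be carried out, and its answer is correct.
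\end{lemma}
\begin{proof}
Every rotation system of a star is planar, so the stars impose no restriction, and they
establish~\ref{N1}. By Lemma~\ref{lem:separate}, Step~\ref{it:pre} ends with an equivalent
normal instance. In a normal instance, a vertex of maximum degree $d\ge4$ is an end of a pipe.
Both ends of that pipe have degree $d$, and one of them is not a cut vertex, so $u$ exists.
By~\ref{N1}, $u$ is an end of a pipe, and so is $w$ if it is returned. Thus the operations
apply. By Lemmas~\ref{lem:stretch} and~\ref{lem:bypass}, each iteration rejects correctly or
yields an equivalent normal instance.
\end{proof}

\subsection{Running Time Analysis}
\label{ssec:runtime}

Define the \textbf{potential} of an instance as a sum over its pipes,
\[
\Phi=\sum_{\rho}\max\{0,\deg(\rho)-3\}.
\]

\begin{lemma}\label{lem:potential}
Each iteration of Step~\ref{it:loop} that does not reject decreases $\Phi$ by at least one, and
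increases the number of edges by at most two.
\end{lemma}
\begin{proof}
Let $d=\deg(u)\ge4$. \op{Stretch} adds two edges, and it replaces the term $d-3$ of $\Phi$ by
$(|X|-2)+(|Y|-2)=d-4$.

In \op{Bypass}, passing to $\G^\circ$ removes $d$ edges. If \op{Separate} is not called, then
the net effect on $\Phi$ is the loss of one term $d-3$. If it is called, then it adds $d$ edges,
and two pipes of total potential $2(d-3)$ have been replaced by one pipe of degree $|A|$ for
each $A\in\A$ and one of degree $|B|$ for each $B\in\B$. Since $\A$ has at least two classes,
\[
\sum_{A\in\A}\max\{0,|A|-3\}\le d-4 .
\]
Indeed, either the sum is zero, or one class contributes three less than its size and another
contributes at least one less than its size. The same bound holds for $\B$, so the new pipes
have total potential at most $2(d-4)$.
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Atomic embeddability} of a simplicial map $\varphi:G\to H$ can be decided in $O(n^2)$
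time, where $n$ is the total number of vertices and edges in $G$ and $H$. The same bound holds
for Problem~\ref{prob:sync} on a graph with $n$ vertices and edges.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, it suffices to prove the second statement, and by
Lemma~\ref{lem:correct} it only remains to bound the running time. The branches at a vertex are
found by one traversal, so each operation takes time linear in the current size of the graph.

In Step~\ref{it:pre}, the stars have $O(n)$ edges in total. \op{Separate} is applied at most once
to each pipe $\rho$ that is present after the stars are added, and never to a pipe that it has
created; this application adds $\deg(\rho)$ edges. So the step takes $O(n^2)$ time and leaves
$O(n)$ edges, whence $\Phi=O(n)$. No operation creates an isolated vertex. By
Lemma~\ref{lem:potential}, Step~\ref{it:loop} has $O(n)$ iterations, and the graph has size
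$O(n)$ throughout. Each iteration therefore takes $O(n)$ time. Finally, Step~\ref{it:post} takes
$O(n^2)$ time by Lemma~\ref{lem:subcubic}.
\end{proof}

\section{Clustered Planarity and Thickenability}
\label{sec:applications}

For completeness, we recall the two consequences drawn in~\cite{FT22}.

\begin{corollary}
C-planarity and thickenability can be decided in polynomial time.
\end{corollary}
\begin{proof}
The curves of a c-planarity instance cut the sphere into regions whose adjacency graph is a tree
$H$, and the sphere is the thickening of $H$. An edge that meets no curve twice must cross
precisely the curves on the path in $H$ between the regions of its ends, and any other contact
with a curve can be perturbed away. Subdividing each edge once in every intermediate region of
this path gives an equivalent instance of Problem~\ref{prob:atomic}.

Now let a 2-polyhedron be given by a loopless multigraph and a set of cycles in it, its facets.
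The link of a vertex $v$ has a vertex for each edge at $v$, and an edge for each facet through
$v$. Neuwirth's theorem~\cite{N68}, as stated in~\cite{FT22}, says that the polyhedron is
thickenable if and only if its links can be embedded in the sphere so that, for each edge $uv$,
the facets containing $uv$ occur in opposite cyclic orders around this edge in the links of $u$
and $v$. This is Problem~\ref{prob:sync} for the disjoint union of the links.
\end{proof}

\end{document}
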